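\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Proof of the Kohayakawa--Kreuter conjecture for hypergraphs up to finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_1,\dots,H_r$ be $k$-uniform hypergraphs with $m_k(H_1)\geq\dots\geq m_k(H_r)$ and $m_k(H_2)>1$. The hypergraph form of the Kohayakawa--Kreuter conjecture predicts that $n^{-1/m_k(H_1,H_2)}$ is a threshold for $G^k_{n,p}\to(H_1,\dots,H_r)$. This is true for $k=2$ and has counterexamples for every $k\geq4$. We prove that, for each $k$, all counterexamples arise from finitely many minimal pairs. We show that the largest value of $m_k(H_2)$ in a counterexample is $(\frac12+o(1))k\log_2k$. We also prove that there are no counterexamples in the symmetric $3$-uniform case.
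\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $k$-uniform hypergraphs (`$k$-graphs') $G,H_1,\dots,H_r$, the notation $G\to(H_1,\dots,H_r)$ means that every colouring of $E(G)$ with colours $1,\dots,r$ has a copy of some $H_i$ in colour $i$. We study when the binomial random $k$-graph $G^k_{n,p}$ has this property. The relevant densities, for $k$-graphs with at least two edges, are
\[
m(H):=\max_{J\subseteq H,\ v(J)\geq1}\frac{e(J)}{v(J)},\qquad
m_k(H):=\max_{J\subseteq H,\ v(J)>k}\frac{e(J)-1}{v(J)-k}
\]
and, when $m_k(H_1)\geq m_k(H_2)$,
\[
m_k(H_1,H_2):=\max_{J\subseteq H_1,\ v(J)\geq k}\frac{e(J)}{v(J)-k+1/m_k(H_2)}.
\]
If the maximum defining $m_k(H)$ is attained only by $J=H$, then $H$ is \emph{strictly $k$-balanced}.

\subsection{The Kohayakawa--Kreuter conjecture}

Suppose that $r\geq2$, $m_k(H_1)\geq\dots\geq m_k(H_r)$ and $m_k(H_2)>1$. The expected behaviour is that, for some constants $c,C>0$,
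\begin{equation}\label{eq:kk}
\lim_{n\to\infty}\mathbb P[G^k_{n,p}\to(H_1,\dots,H_r)]=
\begin{cases}
0&\text{if }p\leq cn^{-1/m_k(H_1,H_2)},\\
1&\text{if }p\geq Cn^{-1/m_k(H_1,H_2)}.
\end{cases}
\end{equation}
The two halves are called the \emph{$0$-statement} and the \emph{$1$-statement}.

For graphs, R\"odl and Ruci\'nski~\cite{rr} proved \eqref{eq:kk} in the symmetric case $H_1=\dots=H_r$, and Kohayakawa and Kreuter~\cite{kk} conjectured it in general. Mousset, Nenadov and Samotij~\cite{mns} proved the $1$-statement. Kuperwasser and Samotij~\cite{ks} proved the $0$-statement when $m_2(H_1)=m_2(H_2)$. Bowtell, Hancock and Hyde~\cite{bhh} and Kuperwasser, Samotij and Wigderson~\cite{ksw} independently reduced the general $0$-statement to a deterministic problem, which was then solved by Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}.

\subsection{Random Ramsey results for hypergraphs}

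The $1$-statement of \eqref{eq:kk} holds for every $k$. This is due to Conlon and Gowers~\cite{cg} and Friedgut, R\"odl and Schacht~\cite{frs} in the symmetric case, and to Mousset, Nenadov and Samotij~\cite{mns} in general.

For the $0$-statement one may pass to minimal subhypergraphs. Following~\cite{bhh}, a pair $(H_1,H_2)$ is a \emph{heart} if $H_2$ is strictly $k$-balanced and either
\begin{itemize}
\item $m_k(H_1)=m_k(H_2)$ and $H_1$ is strictly $k$-balanced, or
\item $m_k(H_1)>m_k(H_2)$ and only $J=H_1$ attains the maximum defining $m_k(H_1,H_2)$.
\end{itemize}
For every pair $(H_1,H_2)$ as in \eqref{eq:kk} there is a heart $(H_1',H_2')$ with $H_i'\subseteq H_i$, $m_k(H_2')=m_k(H_2)$ and $m_k(H_1',H_2')=m_k(H_1,H_2)$. It is called a \emph{heart of} $(H_1,H_2)$. The $0$-statement for $(H_1',H_2')$ implies the $0$-statement for $(H_1,\dots,H_r)$.

\begin{define}
A heart $(H_1,H_2)$ with $m_k(H_2)>1$ is \emph{exceptional} if some $k$-graph $G$ satisfies $m(G)\leq m_k(H_1,H_2)$ and $G\to(H_1,H_2)$. We call such a $G$ a \emph{witness}.
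\end{define}

A witness appears in $G^k_{n,p}$ with probability bounded away from zero when $p=cn^{-1/m_k(H_1,H_2)}$, so \eqref{eq:kk} fails for exceptional hearts. The main result of~\cite{bhh} is the converse.

\begin{thm}[Bowtell, Hancock and Hyde {\cite[Theorem 1.8]{bhh}}]\label{thm:bhh}
If a heart $(H_1,H_2)$ of $k$-graphs with $m_k(H_2)>1$ is not exceptional, then it satisfies the $0$-statement of \eqref{eq:kk}.
\end{thm}

Exceptional hearts exist for every $k\geq4$. Gugelmann, Nenadov, Person, \v Skori\'c, Steger and Thomas~\cite{gnpsst} observed that, if $F^{+k}$ denotes the graph $F$ with the same $k-2$ new vertices added to each edge, then $K_6^{+k}$ is a witness for $(K_3^{+k},K_3^{+k})$. In the positive direction, the symmetric $0$-statement is known for complete hypergraphs~\cite{npss} and for some further classes~\cite{t}, and some asymmetric pairs are treated in~\cite{gnpsst}. The most general result is \cite[Theorem 1.7]{bhh}: a heart is not exceptional if $H_2$ has weak chromatic number at least $k+1$, or if $m(H_2)>\binom{v(H_1)}{k-2}+1$. For each $k\geq3$ these results leave infinitely many hearts undecided.

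\subsection{Resolution up to finitely many exceptions}

Our main result is the following.

\begin{thm}\label{thm:main}
For every $k\geq2$ there are only finitely many exceptional hearts of $k$-graphs, up to isomorphism.
\end{thm}

By the example above, `finitely many' cannot be replaced by `no' for any $k\geq4$. Combining Theorem~\ref{thm:main} with Theorem~\ref{thm:bhh} and the $1$-statement gives the threshold with no structural assumption on the $H_i$.

\begin{col}\label{col:main}
For every $k\geq 2$ there is a finite set $M_k$ of rationals such that \eqref{eq:kk} holds for all $r\geq2$ and all $k$-graphs with $m_k(H_1)\geq\dots\geq m_k(H_r)$, $m_k(H_2)>1$ and $m_k(H_1,H_2)\notin M_k$.
\end{col}

Since $m_k(H_1,H_2)\geq m_k(H_1)/2$, the last condition holds whenever $m_k(H_1)$ exceeds a constant depending only on $k$.

In~\cite{bhh} it is suggested that $m_k(H)>2$ might suffice in the symmetric case, and the problem of finding a sufficient lower bound on $m_k(H_2)$ is raised. We show that no absolute constant suffices, and we determine the correct bound asymptotically.

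\begin{thm}\label{thm:sharp}
Let $0<\eps<1/2$ and let $k$ be sufficiently large in terms of $\eps$.
\begin{enumerate}[(i)]
\item No heart with $m_k(H_2)\geq(\frac12+\eps)k\log_2k$ is exceptional. Hence \eqref{eq:kk} holds for every tuple in which $m_k(H_2)$ satisfies this bound.
\item There is a $k$-graph $H$ with $m_k(H)\geq(\frac12-\eps)k\log_2k$ and $K^{(k)}_{k+2}\to(H,H)$. As $m(K^{(k)}_{k+2})=(k+1)/2<m_k(H)$, the $0$-statement fails for $(H,H)$.
\end{enumerate}
\end{thm}

Finally, Conlon~\cite[Problem 2.3]{c} asks for the symmetric threshold for all $3$-graphs. We determine it whenever $m_3(H)>1$, which is the analogue of the condition that a graph is not a forest.

\begin{thm}\label{thm:three}
No heart $(H,H)$ of $3$-graphs is exceptional. Hence \eqref{eq:kk} holds, with threshold $n^{-1/m_3(H)}$, whenever $r\geq2$ and $H_1=\dots=H_r=H$ is a $3$-graph with $m_3(H)>1$.
\end{thm}

\section{Organisation}

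Section~\ref{sec:notation} contains notation and basic facts. In Section~\ref{sec:overview} we split Theorem~\ref{thm:main} into three propositions, which are proved in Sections~\ref{sec:v1}, \ref{sec:v2} and~\ref{sec:rho}. Theorems~\ref{thm:sharp} and~\ref{thm:three} are proved in Sections~\ref{sec:sharp} and~\ref{sec:three}, each of which relies only on Section~\ref{sec:notation}. Section~\ref{sec:conclude} lists what remains open.

\section{Notation and useful results}\label{sec:notation}

Throughout, $(H_1,H_2)$ is a heart, $v_i:=v(H_i)$, $e_i:=e(H_i)$, and
\[
\rho:=m_k(H_1,H_2),\qquad \mu:=m_k(H_2)>1,\qquad \kappa:=3k^4 .
\]
We have $\rho\geq\mu$, with equality exactly when $m_k(H_1)=\mu$ \cite[Proposition 3.1]{bhh}. We say `subgraph' for `subhypergraph', identify a set of edges with the $k$-graph it spans, and write $\delta(H)$ for the minimum vertex degree. We always try to avoid a red $H_1$ and a blue $H_2$. As in~\cite{bhh}, let
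\[
\lambda(J):=v(J)-e(J)/\rho .
\]
Then $\lambda(J\cup J')+\lambda(J\cap J')=\lambda(J)+\lambda(J')$, and $m(G)\leq\rho$ if and only if $\lambda$ is non-negative on all subgraphs of $G$.

Parts (iii) and (iv) of the next lemma are essentially \cite[Lemma 8.1 and Corollary 8.2]{bhh}.

\begin{lem}\label{lem:heart}
\begin{enumerate}[(i)]
\item We have $\lambda(H_1)=k-1/\mu$. Every $J\subseteq H_1$ with an edge has $\lambda(J)\geq\lambda(H_1)$, that is, $e_1-e(J)\geq\rho(v_1-v(J))$.
\item We have $e_2=\mu(v_2-k)+1$. Every $J\subseteq H_2$ with an edge has $e(J)\leq\mu(v(J)-k)+1$, that is, $e_2-e(J)\geq\mu(v_2-v(J))$. Equality requires $J=H_2$ or $v(J)=k$.
\item We have $\delta(H_1),\delta(H_2)\geq2$.
\item If $E(H_2)$ is partitioned into two non-empty sets, then these share at least $k$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) restate the definitions. If $H_i-x$ has an edge, they give $\deg(x)\geq\mu>1$; otherwise $\deg(x)=e_i\geq2$. For (iv), suppose the two sets share $s$ vertices. Applying (ii) to both gives $e_2\leq\mu(v_2+s-2k)+2=e_2+1-\mu(k-s)$, so $s\geq k$.
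\end{proof}

Let $m(G)\leq\rho$. By Hall's theorem we can assign to each edge one of its vertices, its \emph{tail}, so that each vertex is the tail of at most $\lceil\rho\rceil$ edges, its \emph{out-edges}. We call this an \emph{orientation}. By the max-flow min-cut theorem there is also an \emph{allocation}: numbers $\theta(f,x)\geq0$, for $x\in f\in E(G)$, with $\sum_x\theta(f,x)=1$ for each edge $f$ and $\sum_f\theta(f,x)\leq\rho$ for each vertex $x$. The use of allocations in this problem is due to Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}.

Given an allocation and $J\subseteq G$, put $w_J(x):=\rho^{-1}\sum_{f\in E(J),\,f\ni x}\theta(f,x)$ and $w_J(S):=\sum_{x\in S}w_J(x)$. For edge-disjoint subgraphs $J$, the values $w_J(x)$ sum to at most $1$. Also
\begin{equation}\label{eq:deficit}
\sum_{x\in V(J)}(1-w_J(x))=\lambda(J),
\end{equation}
and every term of this sum is non-negative.

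\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

We bound $v_1$ and $v_2$ in terms of $\rho$, and then bound $\rho$ in terms of $k$. Theorem~\ref{thm:main} is immediate from the following three propositions.

\begin{prop}\label{prop:v1}
Every exceptional heart has $v_1\leq\kappa\rho$. If moreover $v_2\geq2\kappa\rho$, then $\rho-\mu\geq1/(6k^3)$.
\end{prop}

\begin{prop}\label{prop:v2}
Every exceptional heart has $v_2\leq(2\kappa\rho)^9$.
\end{prop}

\begin{prop}\label{prop:rho}
There is $\rho_0=\rho_0(k)$ such that every exceptional heart has $\rho\leq\rho_0$.
\end{prop}

For Proposition~\ref{prop:v1}, we lower the density of a witness by a constant by removing a $1$-degenerate subgraph. For Proposition~\ref{prop:v2}, we colour so that each blue edge accounts for slightly more than $1/\mu$ vertices. This is too much for a very large copy of $H_2$.

Proposition~\ref{prop:rho} is the main step. When $\rho$ is large, we find nearly vertex-disjoint subgraphs of the witness such that every copy of $H_1$ substantially overlaps one of them. In each we choose a set of blue edges meeting all possible overlaps. A bounded number of random out-edges at each vertex usually works. It can fail when $H_2$ is large and sparse and $H_1$ contains pieces of the form $F^{+k}$ with $F$ a dense graph. In that case we use very unbalanced bipartite subgraphs of these graphs $F$ instead.

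\section{Proof of Proposition~\ref{prop:v1}}\label{sec:v1}

Call $F$ \emph{$1$-degenerate} if every non-empty set of its edges has a vertex of degree exactly $1$. As in~\cite{cmsw}, we remove at most one out-edge from each vertex.

\begin{lem}\label{lem:degen}
If $m(G)\leq\rho$, then $G$ has a $1$-degenerate subgraph $F$ with $m(G-E(F))\leq\rho-1/(3k^3)$.
\end{lem}

\begin{proof}
Fix an allocation. In this proof only, choose as the tail of each edge $f$ a vertex $x$ with $\theta(f,x)\geq1/k$. Each vertex is then the tail of at most $k\rho$ edges. Let $U$ be the set of tails, and fix an out-edge $f_x$ of each $x\in U$. Form a digraph on $U$ with an arc from $x$ to every other vertex of $f_x\cap U$. Let $X\subseteq U$ be a largest set containing no directed cycle (cycles of length two included), and let $F:=\{f_x:x\in X\}$. Every non-empty subset of $X$ has a vertex with no in-neighbour in that subset, so $F$ is $1$-degenerate.

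Let $S\subseteq V(G)$ and $\phi:=\rho|S|-e(G[S])\geq0$. An edge with tail in $S$ allocates at least $1/k$ to $S$, so at most $k\phi$ such edges are not contained in $S$. Let $Z:=\{x\in U\cap S:f_x\subseteq S\}$. Then
\[
|U\cap S|\leq|Z|+k\phi\qquad\text{and}\qquad|X\cap S|\leq e(F[S])+k\phi .
\]
The digraph has out-degrees at most $k-1$, so its underlying graph is $(2k-1)$-colourable. Hence $Z$ has an independent subset $Z'$ with $|Z'|\geq|Z|/(2k-1)$. No arc goes from $Z'$ to $(X\setminus S)\cup Z'$, so the latter set contains no directed cycle. By the choice of $X$ we get $|Z'|\leq|X\cap S|$, and therefore $|U\cap S|\leq2k(e(F[S])+k\phi)$.

Finally, $e(G[S])\leq k\rho|U\cap S|$ gives
\[
|S|\leq\phi+k|U\cap S|\leq3k^3\big(\phi+e(F[S])\big).
\]
Thus $S$ spans $\rho|S|-\phi-e(F[S])\leq(\rho-1/(3k^3))|S|$ edges of $G-E(F)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:v1}]
Apply Lemma~\ref{lem:degen} to a witness $G$. By Lemma~\ref{lem:heart}(iii), $F$ contains neither $H_1$ nor $H_2$. We may give $F$ either colour, so $G-E(F)$ contains both. Hence $e_i/v_i\leq\rho-1/(3k^3)$ for $i\in\{1,2\}$. The proposition follows because $e_1/v_1>\rho-k\rho/v_1$ and $e_2/v_2>\mu-k\rho/v_2$.
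\end{proof}

\section{Proof of Proposition~\ref{prop:v2}}\label{sec:v2}

Let $G$ be a witness and $N:=2\kappa\rho$. We may assume $v_2\geq N$. Proposition~\ref{prop:v1} then gives
\begin{equation}\label{eq:gap}
v_1\leq N,\qquad e_1\leq N^2,\qquad 1/\mu-1/\rho\geq N^{-2}.
\end{equation}
Write $\xi(J):=\lambda(J)-\lambda(H_1)=v(J)-k+1/\mu-e(J)/\rho$. This is non-negative for subgraphs of $H_1$ with an edge. We first replace $H_1$ by a subgraph that is balanced with some room to spare.

\begin{claim}\label{claim:H}
There is $H\subseteq H_1$ with an edge such that $\xi(H)\leq N^{-3}$ and $\xi(J)\geq2\xi(H)+N^{-5}$ for every $J\subsetneq H$ with an edge.
\end{claim}

\begin{proof}
If $H:=H_1$ does not work, then some $J_0\subsetneq H_1$ with an edge has $\xi(J_0)<N^{-5}$. For $J\subseteq H_1$ with an edge, let $a(J):=e_1-e(J)$, so that $\xi(J)=a(J)/\rho-(v_1-v(J))$. Note that $1\leq a(J_0)\leq N^2$. The number $a(J_0)\xi(J)-a(J)\xi(J_0)$ is an integer greater than $-1$. If it is zero then $\xi(J)\leq N^{-3}$, and otherwise $\xi(J)\geq N^{-2}$. So we may take $H$ minimal among the subgraphs with an edge and $\xi\leq N^{-3}$.
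\end{proof}

Clearly $H$ has no isolated vertex. Also, at most $k-2$ vertices lie in every edge of $H$. Indeed, otherwise $v(H)\geq k-1+e(H)$, which gives $\xi(H)\geq1/\mu-1/\rho$, contrary to \eqref{eq:gap}.

Join two copies of $H$ in $G$ if they share an edge, and call the union of the copies in a connected component a \emph{cluster}. Distinct clusters are edge-disjoint. Fix an allocation of $G$. We colour some edges of each cluster $A$ blue so that every copy of $H$ in $A$ has a blue edge and
\begin{equation}\label{eq:gain}
w_A(V(J))\geq(1/\mu+N^{-8})\,e(J)\quad\text{for every blue $J\subseteq A$ that embeds in $H_2$.}
\end{equation}

Suppose first that $A$ is a single copy of $H$. Since $\lambda(A)>k-1$, \eqref{eq:deficit} provides a vertex $x$ with $1-w_A(x)\geq1/N$ and an edge $f$ of $A$ avoiding $x$. Colour only $f$ blue. By \eqref{eq:deficit},
\[
w_A(f)\geq k-\lambda(A)+1/N=1/\mu-\xi(H)+1/N\geq1/\mu+N^{-8}.
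\]

Otherwise $A$ is a union of $s\geq2$ copies of $H$, where each copy after the first meets the union of the earlier ones in a proper subgraph with an edge. By Claim~\ref{claim:H}, each such copy lowers $\xi$ by at least $\xi(H)+N^{-5}$. As $e(A)\leq sN^2$, we get $\xi(A)\leq-(s-1)N^{-5}\leq-e(A)N^{-8}$. Colour all of $A$ blue. For $J$ as in \eqref{eq:gain} with an edge, \eqref{eq:deficit} and Lemma~\ref{lem:heart}(ii) give
\[
w_A(V(J))\geq v(J)-\lambda(A)=v(J)-k+1/\mu-\xi(A)\geq e(J)/\mu+e(J)N^{-8}.
\]

Colour all remaining edges of $G$ red. There is no red $H_1$, so there is a blue copy $L$ of $H_2$. Apply \eqref{eq:gain} to the edges of $L$ in each cluster and sum. This gives $v_2\geq e_2/\mu+e_2N^{-8}$. Since $e_2/\mu>v_2-k$, we obtain $e_2\leq kN^8$, and so $v_2\leq e_2+k\leq N^9$.\qed

\section{Proof of Proposition~\ref{prop:rho}}\label{sec:rho}

Let $v_0$ be sufficiently large in terms of $k$, and suppose that $G$ is a witness for a heart in which $\rho$ is sufficiently large in terms of $k$ and $v_0$. Implicit constants depend only on $k$ unless stated otherwise. By Propositions~\ref{prop:v1} and~\ref{prop:v2},
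\[
v_1\leq\kappa\rho,\qquad e_1\leq\kappa\rho^2,\qquad v_2\leq\rho^{10}.
\]

\subsection{Setup}

Call $H_2$ \emph{long} if $\mu<5/4$ and $v_2>v_0$. Put $D:=v_2^{1/100}$ and $h:=k^2\kappa D$, so that $h=O(\rho^{1/10})$. If $H_2$ is long, call a $(k-2)$-set \emph{heavy} if it lies in at least $\rho^2/D$ edges of $H_1$. If $H_2$ is not long, no set is heavy. There are at most $h$ heavy sets. An edge of $H_1$ is \emph{heavy} if it contains a heavy set, and \emph{light} otherwise.

Call $J\subseteq H_1$ \emph{tight} if $e(J)\geq\rho/3$ and $\lambda(J)\leq2k$. Note that $H_1$ is tight. We choose a tight subgraph $Q$ according to two cases.

\medskip
\noindent{\bf Case 1:} Every tight subgraph has at least $\rho^2/(16h)$ heavy edges. Then $H_2$ is long. Let $Q:=H_1$.

\smallskip
\noindent{\bf Case 2:} Otherwise, let $Q$ be a tight subgraph with fewer than $\rho^2/(16h)$ heavy edges.
\medskip

Fix an orientation of $Q$. An \emph{overlap} is a subgraph $J=Q\cap Q'$ with $e(J)\geq\rho/3$, where $Q'$ is any $k$-graph isomorphic to $Q$ with $\lambda(Q\cup Q')\geq0$. Overlaps have the following properties, where $s:=v(J)$.
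\begin{enumerate}[(O1)]
\item We have $\lambda(J)\leq2\lambda(Q)\leq4k$ and $s\geq(\rho/3)^{1/k}$.
\item At most $\lceil\rho\rceil s-e(J)\leq s+4k\rho\leq2\kappa\rho$ edges of $Q$ with tail in $V(J)$ are not in $J$.
\item There are at most $(\kappa\rho)^{2s}$ overlaps with $s$ vertices. Indeed, $J$ is determined by $V(J)$ and the restriction to $V(J)$ of an isomorphism from $Q'$ to $Q$.
\end{enumerate}

\begin{lem}\label{lem:key}
For every $W\subseteq V(Q)$ with $|W|\leq12k$ there is $B\subseteq E(Q)$ such that:
\begin{enumerate}[{\rm(B1)}]
\item every overlap has an edge in $B$;
\item if $G'$ is any $k$-graph with $V(G')\cap V(Q)\subseteq W$, then no copy of $H_2$ in $B\cup G'$ has an edge in $B$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:rho} assuming Lemma~\ref{lem:key}]
Let $\mathcal Q$ be a maximal family of copies of $Q$ in $G$, any two of which share fewer than $\rho/3$ edges. Fix an allocation of $G$, and for $R\in\mathcal Q$ let $P_R:=\{x\in V(R):w_R(x)>2/3\}$. By \eqref{eq:deficit}, $|V(R)\setminus P_R|\leq6k$. The sets $P_R$ are pairwise disjoint. Indeed, $x\in P_R\cap P_{R'}$ would give $w_{R\cap R'}(x)>1/3$, and hence $e(R\cap R')>\rho/3$.

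Consider any non-empty subfamily of $\mathcal Q$. A vertex of $P_R$ that lies in another member $R'$ belongs to $V(R')\setminus P_{R'}$. By averaging, some member $R$ has at most $6k$ such vertices in $P_R$, and so shares at most $12k$ vertices with the other members. We can therefore order $\mathcal Q$ as $Q_1,Q_2,\dots$ so that each set $W_i:=V(Q_i)\cap\bigcup_{j<i}V(Q_j)$ has size at most $12k$.

Let $B_i\subseteq E(Q_i)$ be given by Lemma~\ref{lem:key} for $W_i$. Colour $\bigcup_iB_i$ blue and all other edges red. Every copy of $H_1$ contains a copy $Q'$ of $Q$. By maximality, $Q'$ meets some $Q_i$ in an overlap, so it has a blue edge by (B1). By (B2) and induction on $i$, there is no copy of $H_2$ in $B_1\cup\dots\cup B_i$. This contradicts $G\to(H_1,H_2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}: Case 1}

Here $v_2>v_0$, so $h$ is as large as we wish in terms of $k$. Let $W^+$ be the union of $W$ and all heavy sets, so $|W^+|=O(h)$. Call an edge $f$ \emph{good} if $f\cap W^+$ is a heavy set and the tail of $f$ is outside $W^+$. All but $O(h^2\rho)$ heavy edges are good. Since $\lambda(Q)<k$, every overlap is tight, and therefore has at least $\rho^2/(32h)$ good edges.

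Call a vertex $x$ \emph{rich} if there is a heavy set contained in at least $\rho/(64\kappa h^2)$ good out-edges of $x$, and fix such a set $T(x)$. At most $\rho^2/(64h)$ good edges have a tail that is not rich. Each vertex has at most $2\rho$ out-edges, so every overlap contains at least $\rho/(128h)$ rich vertices.

Label the vertices of $V(Q)\setminus W^+$ independently at random. A vertex receives the label $T$ with probability $h^4/\rho$ for each heavy set $T$, and is otherwise unlabelled. Let $B_T$ consist of the good edges $T\cup\{x,y\}$ whose tail $x$ is rich and unlabelled with $T(x)=T$, and in which $y$ has label $T$. Put $B:=\bigcup_TB_T$.

Call a rich vertex \emph{served} if it has at least $h^2/(128\kappa)$ out-edges in $B$. A rich vertex $x$ is labelled with probability at most $h^5/\rho=O(h^{-2})$. If it is unlabelled, its number of out-edges in $B$ is binomial with mean at least $h^2/(64\kappa)$. By Chebyshev's inequality, $x$ is served with probability $1-O(h^{-2})$. By Markov's inequality we can fix a labelling with $O(h^5)$ labelled vertices in which only $O(\rho/h^2)$ rich vertices are not served.

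Every overlap now contains at least $\rho/(256h)$ served vertices. These have at least $\rho h/(2^{15}\kappa)>2\kappa\rho$ out-edges in $B$, so (B1) follows from (O2).

For (B2), suppose a copy $L$ of $H_2$ in $B\cup G'$ has an edge in $B_T$. The sets $V(B_{T'})\setminus T'$ are pairwise disjoint and avoid $W^+$. So the edges of $L$ inside and outside $B_T$ can share only vertices of $T$. Lemma~\ref{lem:heart}(iv) gives $L\subseteq B_T$. Each edge of $B_T$ has exactly one unlabelled vertex outside $T$, and $\delta(L)\geq2$. Hence
\[
e_2\geq2\big(v_2-O(h^5)\big)=2v_2-O(v_2^{1/20})>5v_2/4,
\]
which is impossible as $e_2<\mu v_2$ and $\mu<5/4$.\qed

\subsection{Proof of Lemma~\ref{lem:key}: Case 2}

Call a vertex of $Q$ \emph{active} if it has at least $\rho/4$ light out-edges. Let $c:=48k$. Each active vertex picks $c$ of its light out-edges uniformly at random, all picks being independent. Let $B_0$ be the set of picked edges. Any $t$ given edges all lie in $B_0$ with probability at most $(4c/\rho)^t$.

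\begin{claim}\label{claim:hit}
With probability $1-o(1)$ as $\rho\to\infty$, every overlap $J$ has at least $v(J)/16$ edges in $B_0$.
\end{claim}

\begin{proof}
Let $J$ be an overlap with $s$ vertices. It has at most $\min\{\rho^2/(16h),hs^2\}\leq\rho s/4$ heavy edges, and $e(J)\geq\rho(s-4k)\geq3\rho s/4$ by (O1). So $J$ has at least $\rho s/2$ light edges, and hence at least $s/8$ active vertices.

Say that an active vertex $x\in V(J)$ \emph{fails} if none of its picks lies in $J$. This has probability at most $(4r_x/\rho)^c$, where $r_x$ counts the out-edges of $x$ outside $J$. By (O2), $\sum_xr_x\leq2\kappa\rho$. By the AM--GM inequality, $t:=\lceil s/16\rceil$ given active vertices all fail with probability at most
\[
(8\kappa/t)^{ct}\leq(128\kappa/s)^{3ks}\leq\big(O(\rho^{-3})\big)^s,
\]
where we used (O1). There are at most $2^s$ choices of these vertices and, by (O3), at most $(\kappa\rho)^{2s}$ choices of $J$. Summing over $s$ shows that, with probability $1-o(1)$, fewer than $v(J)/16$ vertices fail in each overlap $J$.
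\end{proof}

A \emph{piece} is a pair $(X,J)$, where $X\subseteq V(H_2)$ is non-empty, $H_2-X$ has an edge, and $J$ is the set of edges of $H_2$ meeting $X$. Its \emph{roots} are the vertices of $V(J)\setminus X$, and its \emph{size} is $\ell:=|X|$. By Lemma~\ref{lem:heart}(ii), $e(J)\geq\mu\ell$, so $e(J)\geq\ell+1$. Given images in $V(Q)$ for the roots, define the \emph{weight} of the piece to be $(4c/\rho)^{e(J)}$ times the number of extensions to an embedding of $J$ into the light edges of $Q$. The weight bounds the expected number of such embeddings into $B_0$.

\begin{claim}\label{claim:weight}
Let $C:=16c^2\kappa$ and $\beta:=1/(800k)$. The weight of a piece of size $\ell$ is at most $C^\ell/\rho$. If $v_2>v_0$ and $\ell\geq10$, then it is at most $v_2^{-\beta\ell}/\rho$.
\end{claim}

\begin{proof}
There are at most $(\kappa\rho)^\ell$ extensions, and $e(J)\geq\ell+1$. This gives the first bound. Now let $v_2>v_0$ and $\ell\geq10$. If $e(J)\geq5\ell/4$, then the weight is at most
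\[
(\kappa\rho)^\ell(4c/\rho)^{5\ell/4}\leq\rho^{-\ell/5}\leq v_2^{-\ell/100}/\rho .
\]

So assume $e(J)<5\ell/4$. Then $\mu<5/4$, and $H_2$ is long. Take a maximal sequence $f_1,\dots,f_t$ of edges of $J$, each containing at least two vertices of $X$ that lie in no earlier $f_i$. At least $\ell-kt$ vertices of $X$ lie in no $f_i$. Each has degree at least $2$ in $J$, and no two lie in a common edge. Thus $2(\ell-kt)\leq e(J)<5\ell/4$, and so $t\geq\ell/(4k)$.

Embed $f_1,\dots,f_t$ in turn, and then the remaining vertices. Suppose $f_i$ has $j$ vertices not yet embedded. If $j=2$, there are at most $2\rho^2/D$ ways to embed them, because the image of $f_i$ must be light. If $j\geq3$, there are at most $k!\,e_1=O(\rho^2)$ ways. In both cases this is at most $(\kappa\rho)^j/D$. The weight is therefore at most
\[
C^\ell D^{-\ell/(4k)}/\rho\leq D^{-\ell/(8k)}/\rho=v_2^{-\beta\ell}/\rho,
\]
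since $v_0$ is large.
\end{proof}

For $W'\subseteq V(H_2)$, let $\Gamma(W')$ be the graph on $V(H_2)\setminus W'$ in which two vertices are adjacent if some edge of $H_2$ contains both. Call a piece $(X,J)$ \emph{basic} if $X$ is a component of $\Gamma(W')$ for some $W'$ with $|W'|\leq12k$. There are at most $v_2^{12k+2}$ basic pieces, and each has at most $12k$ roots. Call a subgraph of $B_0$ \emph{bad} if it is
\begin{enumerate}[(a)]
\item an edge contained in $W$,
\item a copy of $H_2$, or
\item the image of a basic piece under an embedding that maps the roots into $W$.
\end{enumerate}

We claim that the expected number of bad subgraphs is $O(1)$, where constants may now depend on $v_0$. This is clear for (a). For (b), fix an edge $f$ of $H_2$ and use the piece with $X=V(H_2)\setminus f$. Its weight is $O(1/\rho)$ by Claim~\ref{claim:weight}, whether $v_2\leq v_0$ or $v_2>v_0$. There are $O(\rho^2)$ images for $f$, and requiring the image to lie in $B_0$ contributes a further factor $4c/\rho$.

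For (c), there are $O(1)$ ways to map the roots. Let $\ell_0:=\max\{v_0,(12k+2)/\beta\}$. The basic pieces of size at most $\ell_0$ fall into $O(1)$ isomorphism types, each of weight $O(1/\rho)$. A larger piece exists only if $v_2>v_0$, and then it has weight at most $v_2^{-12k-2}/\rho$. This proves the claim.

We can therefore fix $B_0$ satisfying the conclusion of Claim~\ref{claim:hit} and having at most $\log\rho$ bad subgraphs. Obtain $B$ by deleting one edge from each bad subgraph. By (O1), $B$ satisfies (B1).

For (B2), suppose a copy $L$ of $H_2$ in $B\cup G'$ has an edge in $B$, and identify $L$ with $H_2$. By (a), this edge has a vertex outside $W$. Let $X$ be its component in $\Gamma(V(L)\cap W)$. An edge of $L$ containing a vertex of $V(Q)\setminus W$ is not in $G'$, so it is in $B$. It follows that $X\subseteq V(Q)\setminus W$ and that all edges of $L$ meeting $X$ are in $B$. These edges form a bad subgraph of type (b) or (c), a contradiction.\qed

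\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{The upper bound}

Let $\mu\geq(\frac12+\eps)k\log_2k$ and $m(G)\leq\rho$. Write $j_i:=v_i-k$. A $k$-graph on $k+1$ vertices has $k$-density at most $k$, so $j_i\geq2$. Put
\[
d:=2\lceil\rho/2\rceil\qquad\text{and}\qquad b:=\min\{d/2,\lfloor0.9\mu\rfloor\}\geq\mu/2 .
\]
Orient $G$, give each vertex $d$ slots, and place its out-edges in distinct slots. Independently for each vertex, colour a uniformly random set of $b$ slots blue and the others red.

Call a copy of $H_1$ \emph{admissible} if each vertex is the tail of at most $d-b$ of its edges. Define admissible copies of $H_2$ in the same way, with $b$ in place of $d-b$. Only admissible copies can be a red $H_1$ or a blue $H_2$.

Let $R$ be an admissible copy of $H_i$ and $f$ an edge of $R$. Let $U$ be the smallest set containing $f$ and every edge of $R$ with tail in $U$. The edges of $R$ not contained in $U$ have their tails outside $U$. Since $d-b<\rho$ and $b<\mu$, Lemma~\ref{lem:heart}(i) and (ii) force $U=V(R)$. So $V(R)$ is obtained from $f$ by $j_i$ steps, each adding a vertex from an out-edge of an earlier vertex. Hence each vertex is a tail in at most $d(v_idk)^{j_i}v_i!$ admissible copies of $H_i$.

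Let $p_i$ be the largest probability that an admissible copy of $H_i$ has the forbidden colour, with $p_i:=0$ if there is no such copy. It suffices to show that
\begin{equation}\label{eq:lll}
\Sigma_i:=(v_idk)^{j_i+1}(2v_i)^{v_i}p_i\leq1/4\qquad\text{for }i\in\{1,2\}.
\end{equation}
Indeed, give the bad event $A$ of an admissible copy of $H_i$ the value $y_A:=2^{v_i}p_i$. By \eqref{eq:lll}, the values of the events depending on the choice at any one vertex sum to at most $1/2$. As $A$ depends on at most $v_i$ choices, $\mathbb P[A]\leq y_A\prod_{A'}(1-y_{A'})$, where the product is over the events sharing a choice with $A$. The Lov\'asz local lemma~\cite{el} then gives $G\not\to(H_1,H_2)$.

If $H_2$ has an admissible copy, then $\mu j_2<e_2\leq0.9\mu v_2$, so $v_2<10k$. Also $p_2\leq(b/d)^{e_2}\leq2^{-\mu j_2}(2b/d)^{j_2+1}$. Using $j_2+1\leq2j_2$ and $v_2\leq(k/2+1)j_2$, we get
\[
j_2^{-1}\log_2\Sigma_2\leq2\log_2(20k^2\mu)+(k/2+1)\log_2(20k)-\mu\leq-1 .
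\]

Now suppose $H_1$ has an admissible copy. We have $e_1\geq\rho j_1\geq d$, and so $d\leq\binom{v_1}{k}$. Moreover $p_1\leq(1-b/d)^{\rho j_1}\leq2^{-\mu j_1}$. The last inequality is clear if $b=d/2$, and otherwise it holds because $b\rho/d\geq0.8\mu$. If $v_1\leq10k$, then $d\leq2^{10k}$ and
\[
j_1^{-1}\log_2\Sigma_1\leq O(k)+(k/2+1)\log_2(20k)-\mu\leq-1 .
\]

Finally let $v_1=tk$ with $t>10$, and put $\eta:=1-e_1/(dv_1)$. Then $\eta\leq2/d+1/t$, while admissibility gives $\eta\geq b/d\geq4/d$. Hence $\eta\leq2/t$. Any $a$ given slots at a vertex are all red with probability at most $(1-a/d)^b$, so the AM--GM inequality gives $p_1\leq\eta^{bv_1}$. Since $d\leq(3t)^k$ and $b\geq8k$,
\[
\Sigma_1\leq\big(2t^2k^3(3t)^k(2/t)^b\big)^{v_1}\leq1/4 .\eqno\qed
\]

\subsection{The lower bound}

Fix a small $\eta>0$. Let $n:=k+2$, $s:=\lfloor(1-\eta)\log_2n\rfloor$ and $t:=s^2$. Let $F$ be the disjoint union of $\lceil(1-2\eta)n/t\rceil$ copies of $K_{s,\lceil(1-\eta)t\rceil}$. Then $e(F)\geq(1-5\eta)n\log_2n$ for large $n$.

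\begin{claim}
We have $K_n\to(F,F)$.
\end{claim}

\begin{proof}
Colour $K_n$. Take a maximal family of red copies of $K_{s,t}$ whose small sides are pairwise disjoint and whose large sides are pairwise disjoint. Take a maximal blue family of the same kind. All the small sides together cover at most $2sn/t=o(n)$ vertices.

Suppose that, in each colour, the large sides miss at least $\eta n$ vertices. Choose disjoint sets $U_1,U_2$ of size $u:=\lfloor\eta n/3\rfloor$ avoiding all small sides, such that $U_1$ avoids the red large sides and $U_2$ avoids the blue ones. By symmetry, at least half of the edges between them are red. By the convexity argument of K\H ov\'ari, S\'os and Tur\'an~\cite{kst}, some $s$-subset of $U_2$ has at least
\[
u\binom{u/2}{s}\Big/\binom us=(1-o(1))2^{-s}u\geq t
\]
common red neighbours in $U_1$. This contradicts maximality.

So one family has at least $(1-\eta)n/t$ members. Delete from its large sides all vertices lying in its small sides. The members become vertex-disjoint, and only $o(n/t)$ of them lose more than $\eta t$ vertices. This leaves a monochromatic $F$.
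\end{proof}

Regard $F$ as a graph on $[n]$, and let $H$ be the $k$-graph on $[n]$ whose edges are the complements of the edges of $F$. Taking complements in the claim gives $K_n^{(k)}\to(H,H)$. Also $m_k(H)\geq(e(F)-1)/2\geq(\frac12-\eps)k\log_2k$ if $\eta$ is small enough.\qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Let $H$ be a strictly $3$-balanced $3$-graph, so that $\rho=(e(H)-1)/(v(H)-3)>1$. Suppose $(H,H)$ has a witness. Choose a witness $G$ without isolated vertices, with as few edges as possible and, subject to that, as many vertices as possible. Minimality gives the following standard facts.
\begin{enumerate}[(G1)]
\item Every edge of $G$ lies in at least two copies of $H$, and $\delta(G)\geq2\delta(H)-1$.
\item Every $2$-colouring of the link graph of a vertex of $G$ has a monochromatic copy of some link graph of $H$. Moreover $\delta(G)\leq3\rho$.
\item Starting from any subgraph with an edge, we can build $G$ in \emph{steps}. Each step adds a copy of $H$ that shares an edge with the current $3$-graph but is not contained in it.
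\end{enumerate}
By Lemma~\ref{lem:heart}(i), no step increases $\lambda$. Growing a hypergraph in this way is a standard technique; see~\cite{ns,npss,bhh}.

We use two further tools. The first is the colouring $\chi_6$ of the triples of $\mathbb Z_5\cup\{\infty\}$ whose red edges are $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$ for $i\in\mathbb Z_5$ (see~\cite{ff}). In $\chi_6$, every four vertices span two red and two blue edges.

The second concerns sparsity. For integers $a\geq1$ and $0\leq b<3a$, call a $3$-graph \emph{$(a,b)$-sparse} if any $s\geq3$ vertices span at most $as-b$ edges. The sparse edge sets form a matroid, in which the rank of $F$ is the minimum of $|F_0|+\sum_{i\geq1}(av(F_i)-b)$ over partitions $F=F_0\cup F_1\cup\cdots$ with $F_1,F_2,\dots$ non-empty (see~\cite{st}). By Edmonds' covering theorem~\cite{e}, a $3$-graph in which any $s\geq3$ vertices span at most $2(as-b)$ edges is a union of two $(a,b)$-sparse $3$-graphs. Consequently,
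\begin{equation}\label{eq:sparse}
\text{if $e(H)>av(H)-b$, then some $s\geq3$ vertices of $G$ span more than $2(as-b)$ edges.}
\end{equation}

\subsection{The case $v(H)\geq6$}

Take $a:=\lceil\rho/2\rceil<\rho$ and $b:=\max\{0,av(H)-e(H)+1\}$. Since
\[
av(H)-e(H)+1=3a-(\rho-a)(v(H)-3),
\]
we have $b<3a$ and $b\leq6a-3\rho$. For $s\geq6$ this gives $2(as-b)\geq\rho s$. For $s\leq5$ we have $2(as-b)\geq2a(s-3)+2\geq\binom s3$, unless $(s,a)=(5,1)$. In that case $2(as-b)\geq6\rho-2>5\rho-1$, so $2(as-b)\geq\lfloor5\rho\rfloor$. This contradicts \eqref{eq:sparse}.

\subsection{The case $v(H)=5$, and $H=K_4^{(3)}$}

If $v(H)=5$, then $4\leq e(H)\leq10$, $\rho=(e(H)-1)/2$, and $\delta(H)>\rho$ by Lemma~\ref{lem:heart}(ii). We write $H^c$ for the graph on $V(H)$ whose edges are the complements of the edges of $H$.

Suppose $e(H)\geq9$ or $H=K_4^{(3)}$ (complete hypergraphs are also covered by~\cite{npss}). Every link of $H$ contains a triangle, and some link of $G$ has at most $13$ edges. Such a graph is $5$-colourable. Pulling back the colouring of $K_5$ by two $5$-cycles contradicts (G2).

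Suppose $e(H)\in\{7,8\}$. Every link of $H$ contains a cycle of length at most $4$, and some link of $G$ has at most $10$ edges. By the Nash-Williams theorem~\cite{n}, that link is a union of two forests unless five of its vertices span at least nine edges. In the latter case we colour those edges by two $5$-cycles; a remaining edge lies in no cycle. Either way we contradict (G2).

Suppose $e(H)=5$. Then $H^c=C_5$, every link of $H$ is a path with three edges, and some link of $G$ has at most six edges. We colour this link with no monochromatic three-edge path. This is easy if its maximum degree is at most $2$. Otherwise colour the star at a vertex $x$ of maximum degree red and the rest blue. This works unless $\deg(x)=3$ and the rest is a path $u_1u_2u_3u_4$. If an edge of this path avoids $N(x)$, recolour it red. If $u_2,u_3\in N(x)$, make only the triangle $xu_2u_3$ red. Otherwise, by symmetry, $u_1,u_3\in N(x)$ and $u_2\notin N(x)$, and we make only $xu_1,u_2u_3,u_3u_4$ red. This contradicts (G2).

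Finally suppose $e(H)\in\{4,6\}$. Apply \eqref{eq:sparse} with $(a,b)=(1,2)$ or $(2,5)$, respectively. We obtain $S\subseteq G$ with $(v(S),e(S))\in\{(5,7),(6,9)\}$ if $e(H)=4$, and $(v(S),e(S))=(6,15)$ if $e(H)=6$. In each case $\lambda(S)<1/\rho$.

\begin{claim}\label{claim:S}
For any such $S$, we have $G=S$.
\end{claim}

\begin{proof}
If not, build $G$ from $S$, and let $R$ be the copy added in the last step. As $\lambda(G)\geq0$, this step lowers $\lambda$ by less than $1/\rho$. So it adds a vertex. It cannot add exactly one, since by (G1) that vertex would have degree at least $2\delta(H)-1\geq\rho+1$. Hence $R$ meets the previous $3$-graph in a single edge $f$ and its three vertices.

By (G1), some copy $L\neq R$ of $H$ contains a new edge. Let $X$ be the set of new vertices in $L$, and $J$ the set of edges of $L$ meeting $X$. Lemma~\ref{lem:heart}(ii) applied to $J\cup\{f\}\subseteq R$ gives $e(J)\leq\rho|X|$. Now $L-X$ has an edge $f'$ not in $R$. By the equality case of the same lemma, $L-X$ consists of $f'$ alone. Lemma~\ref{lem:heart}(iv) then gives $f'\subseteq V(J)\setminus X\subseteq f$, a contradiction.
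\end{proof}

Thus $v(G)\leq6$, and $H$ appears monochromatically in $\chi_6$. On any five vertices, each colour class of $\chi_6$ corresponds to a $5$-cycle under complementation. So $H^c$ is a path with four edges. No vertex lies in every edge of $H$, so $G-x$ contains $H$ for each vertex $x$; otherwise we could give the edges at $x$ one colour and the rest the other. Hence $v(G)=6$ and $e(G)=9$. Using Claim~\ref{claim:S}, each of the six $5$-sets spans $4$, $5$ or $6$ edges, and these numbers sum to $27$.

Such a set contains at most $1$, $5$ or $9$ copies of $H$, respectively. For the last bound, note that in a graph with five vertices and six edges, at least six of the fifteen four-edge subgraphs have a vertex of degree at least $3$. So $G$ contains at most $18$ copies of $H$. In a uniformly random colouring with four red and five blue edges, each copy is monochromatic with probability $6/126=1/21$. This contradicts $G\to(H,H)$.

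\subsection{The case of three edges on four vertices}

This is the only remaining case, and here $\rho=2$. All links of $H$ are connected, and it follows that all links of $G$ are connected. Indeed, otherwise we could split a vertex according to the components of its link. This preserves every copy of $H$ and does not increase $m(G)$, contrary to the choice of $G$.

Build $G$ from a single edge. Each step either adds one edge and no vertex, or adds two edges $wxy,wxz$ to an existing edge $xyz$. Call a step \emph{free} if it is of the second kind and $w$ is a new vertex. Since $e(G)\leq2v(G)$, the non-free steps add at most five edges in total.

A pair of vertices is \emph{covered} if it lies in an edge. A one-edge step covers at most one new pair, and a two-edge step at most three. Let $\pi$ be the number of pairs first covered in non-free steps. Any $u\geq3$ vertices contain at most $3u-6+\pi$ covered pairs. If $\pi\leq5$, then the graph of covered pairs is $5$-degenerate and hence $6$-colourable. Pulling back $\chi_6$ then gives a colouring with no monochromatic $H$, because every pair in $H$ is covered. So $\pi\geq6$. In particular some non-free step covers three new pairs; call such a step \emph{wide}.

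Call a step \emph{plain} if it adds two edges and creates exactly one copy of $H$. Free and wide steps are plain, since the pairs $wx,wy,wz$ are all new.

\begin{claim}
All steps but the last are plain, and the last adds a single edge.
\end{claim}

\begin{proof}
By (G1) the last step is not plain. So it suffices to show that there is at most one step that is not plain, and that it adds a single edge. This is clear if there are two wide steps.

Suppose there is just one, and let $u$ be its vertex $w$. As $\pi\geq6$, the other non-free steps add three edges in total, and each covers exactly as many new pairs as it adds edges. Just after the wide step, the link of $u$ is disconnected. So a later step joins two of its components. A free step does not do this. Nor does a one-edge step that covers a new pair: if it adds $xyz$ with $yz$ new, then $y$ and $z$ already have a common neighbour in the link of $x$, and the links of $y$ and $z$ each gain a pendant edge.

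So the joining step adds $wxy,wxz$ to $xyz$, and exactly one of $wx,wy,wz$ was already covered. It joins no components in the link of $w$. Hence $u\in\{x,y,z\}$, the old pair is $wu$, and in the old link of $u$ the vertex $w$ is not connected to the other two vertices of $xyz$.

We show that this step is plain. The set $\{w,x,y,z\}$ spans only three edges. So a second new copy of $H$ would, by symmetry, consist of $wxy$ and two old edges on a set $\{w,x,y,z'\}$ with $z'\neq z$. These old edges must be $xyz'$ and $wuz'$, with $u\in\{x,y\}$. They connect $w$ to a vertex of $xyz$ in the old link of $u$, a contradiction. Only one non-free step remains, and it adds a single edge.
\end{proof}

Let $f$ be the last edge added. Each copy of $H$ in $G-f$ was created by a plain step; call the two edges added in that step its \emph{siblings}. Now consider the $4$-sets containing $f$. Every other edge lies in at most one of them. If such a set spans exactly two edges besides $f$, call these \emph{partners}. If it spans three, they form a copy of $H$, which we call \emph{special}.

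The partner pairs form a matching on $E(G-f)$, and so do the sibling pairs of non-special copies. The union of two matchings is bipartite, so we can colour $E(G-f)$ so that each of these pairs receives both colours. The siblings of a special copy lie in neither matching and in no other special copy. We recolour them so that the special copy has exactly one red edge, and we colour $f$ red. Now no copy of $H$ is monochromatic. This final contradiction proves Theorem~\ref{thm:three}.\qed

\section{Concluding remarks}\label{sec:conclude}

Our proof of Theorem~\ref{thm:main} gives a computable but very large bound on the number of vertices in an exceptional heart, and it does not list the exceptions. In particular it leaves finitely many asymmetric $3$-uniform hearts undecided.

\begin{ques}
Is there an exceptional heart of $3$-graphs?
\end{ques}

We have not determined the threshold for pairs all of whose hearts are exceptional. The examples in~\cite{gnpsst} show that it need not be governed by the appearance of a small subgraph. Nor do we treat the range $m_k(H_2)\leq1$, so Conlon's problem remains open for $3$-graphs with $m_3(H)\leq1$.

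Finally, a pair with a non-exceptional heart is called \emph{Ramsey-dense} by Liu~\cite{l}, who assumes this property in a $0$-statement on the Ramsey classes of random hypergraphs. Theorem~\ref{thm:main} verifies it for every pair with $m_k(H_2)>1$ and $m_k(H_1,H_2)$ outside a finite set depending only on $k$.

\begin{thebibliography}{99}

\bibitem{bhh} C.~Bowtell, R.~Hancock and J.~Hyde, Proof of the Kohayakawa--Kreuter conjecture for the majority of cases, arXiv:2307.16760.

\bibitem{cmsw} M.~Christoph, A.~Martinsson, R.~Steiner and Y.~Wigderson, Resolution of the Kohayakawa--Kreuter conjecture, \emph{Proc. Lond. Math. Soc.} 130 (2025), e70013.

\bibitem{c} D.~Conlon, Combinatorial theorems relative to sparse sets, arXiv:2608.01525.

\bibitem{cg} D.~Conlon and W.~T.~Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016), 367--454.

\bibitem{e} J.~Edmonds, Minimum partition of a matroid into independent subsets, \emph{J. Res. Nat. Bur. Standards Sect. B} 69 (1965), 67--72.

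\bibitem{el} P.~Erd\H os and L.~Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in \emph{Infinite and finite sets}, North-Holland, 1975, 609--627.

\bibitem{ff} P.~Frankl and Z.~F\"uredi, An exact result for $3$-graphs, \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{frs} E.~Friedgut, V.~R\"odl and M.~Schacht, Ramsey properties of random discrete structures, \emph{Random Structures Algorithms} 37 (2010), 407--436.

\bibitem{gnpsst} L.~Gugelmann, R.~Nenadov, Y.~Person, N.~\v Skori\'c, A.~Steger and H.~Thomas, Symmetric and asymmetric Ramsey properties in random hypergraphs, \emph{Forum Math. Sigma} 5 (2017), e28.

\bibitem{kk} Y.~Kohayakawa and B.~Kreuter, Threshold functions for asymmetric Ramsey properties involving cycles, \emph{Random Structures Algorithms} 11 (1997), 245--276.

\bibitem{kst} T.~K\H ov\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

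\bibitem{ks} E.~Kuperwasser and W.~Samotij, The list-Ramsey threshold for families of graphs, \emph{Combin. Probab. Comput.} 33 (2024), 829--851.

\bibitem{ksw} E.~Kuperwasser, W.~Samotij and Y.~Wigderson, On the Kohayakawa--Kreuter conjecture, arXiv:2307.16611.

\bibitem{l} D.~Liu, On the Ramsey classes of random hypergraphs, arXiv:2605.28472.

\bibitem{mns} F.~Mousset, R.~Nenadov and W.~Samotij, Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties, \emph{Combin. Probab. Comput.} 29 (2020), 943--955.

\bibitem{n} C.~St.~J.~A.~Nash-Williams, Decomposition of finite graphs into forests, \emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{npss} R.~Nenadov, Y.~Person, N.~\v Skori\'c and A.~Steger, An algorithmic framework for obtaining lower bounds for random Ramsey problems, \emph{J. Combin. Theory Ser. B} 124 (2017), 1--38.

\bibitem{ns} R.~Nenadov and A.~Steger, A short proof of the random Ramsey theorem, \emph{Combin. Probab. Comput.} 25 (2016), 130--144.

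\bibitem{rr} V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{st} I.~Streinu and L.~Theran, Sparse hypergraphs and pebble game algorithms, \emph{European J. Combin.} 30 (2009), 1944--1964.

\bibitem{t} H.~Thomas, \emph{Aspects of games on random graphs}, PhD thesis, ETH Zurich, 2013.

\end{thebibliography}

\end{document}
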